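\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\av}[1]{\Bigl\langle #1\Bigr\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\allowdisplaybreaks[2]
\title{Optimal remainders in mixed zero correlations\\ and a uniform probe for automorphic induction}
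\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mixed zero correlations detect the cuspidal constituents of an automorphic $L$-function. Ye computed them together with their secondary arithmetic terms, with remainder $O(e^{-a\sqrt{\log T}})$ at level two. We find the best remainder that a fixed test can give for all automorphic products. For nondecreasing $\omega$, the bound $O(e^{-\omega(\log T)})$ is attainable if and only if $\int_1^\infty\omega(x)x^{-2}\,dx<\infty$. It is then attained at every level, with a finite main term. The obstruction comes from norm twists. Once their explicit contribution is removed, we obtain the remainder $O(T^{-1/(\log\log T)^{\eps}})$ with no self-contragredience assumption, and we show that a power saving is equivalent to a Rankin--Selberg zero-free half-plane. If the test may vary slightly with $T$, a power saving holds unconditionally. For the constituent probe we make this saving effective and uniform in the conductors, with an exponent that is optimal up to a constant factor.
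\end{abstract}

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

We have two aims. The first is to determine how small the remainder can be made in Ye's formulas \cite{Ye} for the mixed zero correlations of automorphic $L$-functions. The second is to turn his test for a cuspidal constituent into a uniform statement at finite height.

Let $\Pi$ be a unitary cuspidal representation of $\GL_m$ over a number field, and assume a factorization
\begin{equation}\label{eq:induction}
 F(s)=L(s,\Pi)=\prod_\sigma L(s,\sigma)^{r_\sigma}
\end{equation}
over inequivalent unitary cuspidal representations $\sigma$ over $\Q$. Take a cuspidal probe $P(s)=L(s,\pi)$ over $\Q$, and let $r_\Pi(\pi)\ge0$ be its multiplicity in \eqref{eq:induction}. Let $\cR$ denote the raw pair correlation \eqref{eq:pair}. For a Fourier test $\phi$ of Gevrey order two that vanishes near zero, Ye proved
\begin{equation}\label{eq:Ye}
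 \frac{\cR_{FP,FP}(T)-\cR_{F,F}(T)-\cR_{P,P}(T)}{2J_\phi}
 =r_\Pi(\pi)+O\bigl(e^{-a\sqrt{\log T}}\bigr),
\end{equation}
where $J_\phi=\int|u|\phi(u)\,du\ne0$. This is a case of his pair formula with secondary terms \cite[Theorems 2.2 and 6.2]{Ye}, which has the same remainder for every Gevrey-order-two test constant near zero. At higher levels his remainders are fixed powers of $1/\log T$ \cite[Theorem 10.1]{Ye}. All his constants depend on the representations.

We prove that a single test gives the remainder $O(e^{-\omega(\log T)})$ for all representations precisely when
\begin{equation}\label{eq:logint}
 \int_1^\infty\frac{\omega(x)}{x^2}\,dx<\infty .
\end{equation}
Here $\omega$ is any nonnegative nondecreasing function. Thus the remainder in \eqref{eq:Ye}, and in the full pair formula, can be replaced by
\[
 O\bigl(T^{-1/(\log\log T)^{1+\eps}}\bigr),
 \qquad\text{but not by}\qquad
 O\bigl(T^{-1/\log\log T}\bigr).
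\]
The upper bound holds at every level $n$. For the tests we use, the inverse-logarithmic expansion stops at order $n$.

The lower bound is caused by constituents that differ by a nonzero norm twist. If there are none, or if their explicit contribution is subtracted, the remainder drops to $O(T^{-1/(\log\log T)^\eps})$. For Ye's own Gevrey tests it drops to $O(e^{-(\log T)^{1-\eps}})$. In this situation a fixed test gives a power saving if and only if the relevant Rankin--Selberg $L$-function has a zero-free half-plane $\Rea s>1-\delta$.

Both obstructions disappear when the test may vary with $T$. An explicit family of tests, independent of the representations and converging in $C^\infty$ to a prescribed test, gives an unconditional power saving at every level. For the probe, a similar family gives
\[
 r_\Pi(\pi)+O\bigl(T^{-\eta/A}\bigr)\qquad(T\ge Q^A).
\]
Here $Q$ bounds the analytic conductors, and $\eta\le1$ is a lower bound for the distance from $1$ to the other zeros and poles of the Rankin--Selberg $L$-function. The constants are effective and depend on the representations only through their degrees. The linear dependence of the exponent on $\eta$ is best possible.

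The leading terms of zero correlations with restricted Fourier support are due to Montgomery \cite{Montgomery}, Hejhal \cite{Hejhal}, and Rudnick and Sarnak \cite{RS}. Liu and Ye \cite{LY02,LY09} treated products of $L$-functions. For $\zeta(s)$, lower-order terms were predicted by Bogomolny and Keating \cite{BK} and derived from the ratios conjecture by Conrey and Snaith \cite{CS}. That low zeros reappear in the pair correlation is a feature of their formula. Rodgers \cite{Rodgers} proved that formula for restricted support with a power saving, working under the Riemann hypothesis. His main term is an integral involving $(\zeta'/\zeta)'$ on the line $\Rea s=1$. Our question is how closely such a term can be approximated by finitely many powers of $1/\log T$. Probes over other number fields are developed in \cite{Ye2}.

The normalization, the reduction to balanced prime powers, and the cumulant measures below come from \cite{Ye}, which builds on \cite{RS}. We reprove what we need, because we require uniformity in the test and in the conductors. Higher prime powers are controlled by the power-sieve argument of Jiang \cite{Jiang}. The fixed tests come from Ingham's construction \cite{Ingham}, and \eqref{eq:logint} is the classical logarithmic-integral condition \cite{Koosis}. The varying tests are iterated box convolutions, as in \cite[\S\S1.3--1.4]{Hormander}; see \cite{TZ} for their use in prime number theorems.

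We do not prove a zero-free half-plane or the existence of \eqref{eq:induction}. Apart from allowing its endpoint in two of the upper bounds, we keep the Fourier support of \cite{Ye}.

\section{Notation and main results}

A \emph{product} is a nonempty finite product of $L$-functions of unitary cuspidal representations over $\Q$. Let $F=\prod L(s,\sigma)^{r_\sigma}$ and $G=\prod L(s,\sigma)^{s_\sigma}$ be products. Write $D_F$ and $Q_F$ for the degree and conductor of $F$, and put
\[
 -\frac{F'}F(s)=\sum_{N\ge2}\frac{\Lambda(N)b_F(N)}{N^s},\qquad
 \cL_{F,G}(s)=\prod_{\sigma,\sigma'}L(s,\sigma\times\wt\sigma')^{r_\sigma s_{\sigma'}}.
\]
The function $\cL_{F,G}$ includes all finite Euler factors and no gamma factors. It has no zeros in $\Rea s\ge1$. Its finitely many poles lie on $\Rea s=1$, and we write $r_\tau$ for the order of the pole at $1+i\tau$. Thus $r_0=r_{F,G}:=\sum r_\sigma s_\sigma$. The pair $(F,G)$ is \emph{twisted} if $r_\tau>0$ for some $\tau\ne0$. This means that a constituent of $G$ is a nonzero norm twist of a constituent of $F$. The arithmetic finite part is
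\[
 C_{F,G}=\lim_{s\to1^+}\Bigl(A_{F,G}(s)-\frac{r_{F,G}}{(s-1)^2}\Bigr),\qquad
 A_{F,G}(s)=\sum_N\frac{\Lambda(N)^2b_F(N)\overline{b_G(N)}}{N^s}.
\]

Fix $c>0$ and $0<a<b$ with $cb\le1$. Put
\[
 L=\log T,\qquad U=T/c,\qquad\lambda=cL,\qquad
 \ell_F(t)=\log Q_F+D_F\log\frac{U|t|}{2\pi}.
\]
Let $n\ge2$, and let $F_1,\dots,F_n$ be products. A subscript $j$ will stand for $F_j$. Choose $g_j\in C_c^\infty(\R)$, and set $h_j(t)=\int g_j(v)e^{itv}\,dv$ and $H=\prod h_j$. We assume $\kappa=\int H\ne0$ and write $\langle v\rangle=\kappa^{-1}\int Hv$.

Let $V$ be the hyperplane $u_1+\dots+u_n=0$, with coordinates $u_1,\dots,u_{n-1}$ and the corresponding Lebesgue measure. Write $|u|_1=\sum_{j\le n}|u_j|$. For $\Phi\in C_c^\infty(V)$ the raw mixed correlation is
\begin{equation}\label{eq:Cn}
 \cC_n(T;\Phi)=\frac{2\pi}{\kappa TL}\sum_{\gamma_1,\dots,\gamma_n}\prod_jh_j(\gamma_j/U)
 \int_V\Phi(u)e^{-i\lambda\sum u_j\gamma_j}\,du .
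\end{equation}
Here $\frac12+i\gamma_j$ runs with multiplicity over the zeros of the completion of $F_j$. The $\gamma_j$ need not be real.

We call $\Phi$ a \emph{plateau} if it is supported in $|u|_1\le2b$ and
\begin{equation}\label{eq:plateau}
 \Phi(u)=\Phi(u')\quad\text{whenever, for each $j$, either $u_j=u_j'$ or $|u_j|,|u_j'|\le a$.}
\end{equation}
For example, $\prod_j\phi_j(u_j)$ satisfies \eqref{eq:plateau} if every $\phi_j$ is constant on $[-a,a]$. The regularity of a test is measured by
\[
 \mu_\Phi(x)=\inf_{k\ge0}\|\Phi\|_{C^{k+2}}\,x^{-k},\qquad
 \|\Phi\|_{C^k}=\max_{|\alpha|\le k}\|\partial^\alpha\Phi\|_\infty .
\]

To describe the main term, let $\mathcal X=\{\pm\log N:N\ge2\}$ and put
\[
 w_j(-\log N)=-\frac{\Lambda(N)b_j(N)}{\sqrt N},\qquad w_j(\log N)=\overline{w_j(-\log N)}.
\]
For $I\subset[n]=\{1,\dots,n\}$ define the measure
\[
 \fm_I=\sum_{z\in\mathcal X^I,\ \sum z_j=0}\ \prod_{j\in I}w_j(z_j)\,\delta_z .
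\]
Coordinates outside $I$ are set to zero when necessary, so $\fm_\varnothing$ is the unit mass $\delta_{\mathbf 0}$ at the origin. Let $\fm_{I,p}$ be the part of $\fm_I$ in which every $N$ is a power of $p$. Ye's cumulant measures are
\[
 \nu_B=\sum_p\nu_{B,p},\qquad
 \nu_{B,p}=\sum_{\mathcal Q\vdash B}(-1)^{|\mathcal Q|-1}(|\mathcal Q|-1)!\bigotimes_{I\in\mathcal Q}\fm_{I,p},
\]
where $\mathcal Q$ runs over the set partitions of $B$. For $|B|\ge3$ the measure $\nu_B$ is finite by Lemma~\ref{lem:cumulant}. Call its total mass $\Gamma_B$. Set
\[
 \nu^0_{\{j\}}=\delta_{\mathbf 0},\qquad
 \nu^0_{\{i,j\}}=r_{i,j}|y|\,dy+2(\Rea C_{i,j})\delta_{\mathbf 0},\qquad
 \nu^0_B=\Gamma_B\delta_{\mathbf 0}\quad(|B|\ge3),
\]
where $|y|\,dy$ is carried by the line $(y,-y)$. Our main term is
\begin{equation}\label{eq:Mn}
 \cM_n(T;\Phi)=\frac1{\lambda^n}\sum_{\mathcal P\vdash[n]}\av{\prod_{\{j\}\in\mathcal P}\ell_j}
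 \int\Phi(y/\lambda)\,d\Bigl(\bigotimes_{B\in\mathcal P}\nu_B^0\Bigr)(y).
\end{equation}
For fixed $\Phi$ it is a polynomial in $1/L$ of degree at most $n$.

In statements about pairs we take $g_1=g_2=g$ and $\phi(u)=\Phi(u,-u)$ real and even. A plateau is then a test supported in $[-b,b]$ and constant on $[-a,a]$. We write
\begin{equation}\label{eq:pair}
 \cR^\phi_{F,G}(T)=\cC_2(T;\Phi),\qquad
 \cM^\phi_{F,G}(T)=r_{F,G}J_\phi+\frac{\phi(0)}{\lambda^2}\bigl\{\langle\ell_F\ell_G\rangle+2\Rea C_{F,G}\bigr\}.
\end{equation}
These are the correlation and the four-term main term of \cite[Theorem 2.1]{Ye}. For $u\ge0$ put $\phi^\flat(u)=(u\phi(u))''$. After two integrations by parts, the twist term of \cite[Theorem 2.2]{Ye} is
\begin{equation}\label{eq:Theta}
 \Theta_{F,G}(\lambda)=-\frac2{\lambda^2}\sum_{\tau\ne0}\frac{r_\tau}{\tau^2}\int_a^b\phi^\flat(u)\cos(\tau\lambda u)\,du .
\end{equation}

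Our tests are obtained by smoothing. Call $\Phi_0$ an \emph{inner plateau} if it is a plateau for the parameters $a+n\eps_0$ and $b-n\eps_0$, with some $0<\eps_0\le1$. Let $\varrho$ be an even probability measure on $[-\eps_0,\eps_0]$, and let $\Phi_0*\varrho$ denote convolution in each of $u_1,\dots,u_{n-1}$. This averages translates by vectors $v\in V$ with $|v_j|\le n\eps_0$ and $|v|_1\le2n\eps_0$. Hence $\Phi_0*\varrho$ is a plateau. Reality, evenness, nonnegativity, and the value at zero are preserved.

\begin{theorem}[Optimal remainder]\label{thm:optimal}
Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(i)] Suppose that \eqref{eq:logint} holds, and let $n\ge2$. Every inner plateau $\Phi_0$ is a $C^\infty$ limit of plateaus $\Phi=\Phi_0*\varrho$ such that, for all products $F_1,\dots,F_n$,
\[
 \cC_n(T;\Phi)=\cM_n(T;\Phi)+O\bigl(e^{-\omega(\log T)}\bigr).
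\]
\item[(ii)] Let $cb<1$. Suppose that $\cR^\phi_{F,G}(T)=\cM^\phi_{F,G}(T)+O(e^{-\omega(\log T)})$ for one twisted pair $(F,G)$ and one nonzero plateau $\phi$. Then \eqref{eq:logint} holds.
\end{enumerate}
\end{theorem}

Here and in the next two theorems, implied constants may depend on all the fixed data. Part (ii) applies, for instance, to $F=\zeta(s)$ and $G=\zeta(s+i)$.

\begin{theorem}[Beyond the norm twists]\label{thm:untwisted}
Let $cb<1$, let $F,G$ be any products, and let $\phi$ be a nonzero plateau. Put $\mathcal E(T)=\cR^\phi_{F,G}(T)-\cM^\phi_{F,G}(T)-\Theta_{F,G}(\lambda)$.
\begin{enumerate}
\item[(i)] Let $\eps>0$. If $\phi$ lies in a Gevrey class of any order, then $\mathcal E(T)\ll\exp(-L^{1-\eps})$. If $\mu_\phi(x)\ll\exp(-x/\log^2x)$ for large $x$, then
\[
 \mathcal E(T)\ll T^{-1/(\log\log T)^{\eps}}.
\]
Plateaus of the latter kind are constructed in Lemma~\ref{lem:tests}.
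\item[(ii)] Take $a$ maximal such that $\phi$ is constant on $[-a,a]$. Let $\delta_0>0$ be as in Lemma~\ref{lem:powers}, and let $0<\delta\le\min(ca\delta_0,1-cb)$. Then $\mathcal E(T)\ll_\eps T^{-\delta+\eps}$ for every $\eps>0$ if and only if $\cL_{F,G}$ has no zero in $\Rea s>1-\delta/(ca)$.
\end{enumerate}
\end{theorem}

Let $\varrho_K$ be the $K$-fold convolution of the uniform probability measure on $[-\eps_0/K,\eps_0/K]$, and put $\Phi_K=\Phi_0*\varrho_K$ for $K\ge1$. The variance of $\varrho_K$ is $\eps_0^2/(3K)$, so $\Phi_K\to\Phi_0$ in $C^\infty$.

\begin{theorem}[Power saving]\label{thm:power}
Let $n\ge2$, let $\Phi_0$ be an inner plateau, and put $K=\lceil\log T\rceil$. For all products $F_1,\dots,F_n$ there is a $\delta>0$ such that
\[
 \cC_n(T;\Phi_K)=\cM_n(T;\Phi_K)+O(T^{-\delta}).
\]
\end{theorem}

\begin{theorem}[Uniform probe]\label{thm:uniform}
Let $cb<1$.
\begin{enumerate}
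\item[(i)] Fix $d\ge1$ and an inner plateau $\phi_0$ with $\phi_0(0)=0$ and $J_{\phi_0}=1$. There is an effective $A\ge1$, depending only on $d$ and the test data, with the following property. Let $F,P$ be products of degree at most $d$ whose constituents have analytic conductor at most $Q\ge3$. Let $0<\eta\le1$, and suppose that
\begin{equation}\label{eq:disc}
 \cL_{F,P}\text{ has no zero or pole in }0<|s-1|<\eta .
\end{equation}
Then, for $T\ge Q^A$ and $K=\lceil\eta\log T\rceil$,
\[
 \bigl|\cR^{\phi_K}_{F,P}(T)-r_{F,P}\bigr|\le A\,T^{-\eta/A}.
\]
\item[(ii)] There is an absolute $A_0$ with the following property. Fix $M>0$ and a sufficiently small $\eta>0$. For all large $T$ and every plateau $\phi$ with $\phi(0)=0$ and $\|\phi\|_{C^2}\le M$, one has
\[
 \bigl|\cR^{\phi}_{F,P}(T)-r_{F,P}\bigr|\ge T^{-A_0\eta}
\]
for one of the pairs $F=\zeta(s)$, $P=\zeta(s+i\tau)$ with $\tau\in\{0\}\cup[\eta,2\eta]$. All these pairs satisfy \eqref{eq:disc}.
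\end{enumerate}
\end{theorem}

Every pair satisfies \eqref{eq:disc} for some $\eta>0$, so part (i) applies to all products.

\section{The arithmetic finite part}\label{sec:arith}

In this section and the next, $d$ bounds the degrees of the products and $Q\ge3$ bounds the analytic conductors of their constituents. The exponent $C\ge1$ depends only on $d$ and $n$, and may change from line to line. Implied constants are effective and depend only on $d,n,a,b,c$ and the cutoffs.

We use the standard properties of $L$-functions collected in \cite[\S3]{HT}. Put $\vartheta=1/(d^2+1)$. The local roots of a constituent have modulus at most $p^{1/2-\vartheta}$, and its archimedean parameters have real part at least $\vartheta-\frac12$. For a Rankin--Selberg factor the corresponding bounds are $p^{1-2\vartheta}$ and $2\vartheta-1$. Such a factor has order one and analytic conductor $O(Q^C)$, and it satisfies the convexity bound. The coefficients of its negative logarithmic derivative satisfy
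\begin{equation}\label{eq:decouple}
 |\Lambda_{\sigma\times\wt\sigma'}(N)|^2\le\Lambda_{\sigma\times\wt\sigma}(N)\Lambda_{\sigma'\times\wt\sigma'}(N)
\end{equation}
by \cite[Proposition A.1]{ST}. Both $L(s,\sigma\times\wt\sigma)$ and its negative logarithmic derivative have nonnegative coefficients.

Let $m_\rho$ be the order of $\cL_{F,G}$ at $\rho$, so that $m_\rho<0$ at a pole. Sums involving $m_\rho$ include the trivial zeros.

\begin{lemma}\label{lem:mean}
For $0<\eps\le1$,
\begin{equation}\label{eq:mean}
 \sum_N\frac{\Lambda(N)|b_F(N)|^2}{N^{1+\eps}}\ll\frac1\eps+\log Q .
\end{equation}
If $\cL_{F,G}$ has no zero or pole in $0<|s-1|<\eta$, where $\eta\le1$, then
\begin{equation}\label{eq:zerosum}
 \sum_{\rho\ne1}\frac{|m_\rho|}{|\rho-1|^2}\ll\frac1{\eta^2}+\frac{\log Q}\eta .
\end{equation}
\end{lemma}

\begin{proof}
The Hadamard factorization \cite[Theorem 5.6]{IK} gives
\[
 \sum_\rho\Rea\frac1{1+\eps-\rho}=\Rea\frac{L'}L(1+\eps,\sigma\times\wt\sigma')+O\Bigl(\frac1\eps+\log Q\Bigr),
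\]
where $\rho$ runs over the nontrivial zeros of this factor. The left side is nonnegative. Taking $\sigma'=\sigma$, we find $\sum\Lambda_{\sigma\times\wt\sigma}(N)N^{-1-\eps}\ll\eps^{-1}+\log Q$. Now \eqref{eq:decouple} with $\sigma'$ trivial, followed by Cauchy--Schwarz over the constituents, proves \eqref{eq:mean}.

For general $\sigma'$, \eqref{eq:decouple} shows that the sum over zeros is $O(\eps^{-1}+\log Q)$. Take $\eps=\eta$. For $\Rea\rho\le1$ and $|\rho-1|\ge\eta$, its summand is at least $\eta/(4|\rho-1|^2)$. This bounds the part of \eqref{eq:zerosum} from the nontrivial zeros. The poles contribute $O(\eta^{-2})$ and the trivial zeros contribute $O(1)$.
\end{proof}

The next lemma rests on Jiang's proof of Hypothesis H \cite{Jiang}. Polynomial dependence on $Q$ is enough here, and in that form the argument is short.

\begin{lemma}\label{lem:powers}
There is a $\delta_0>0$, depending only on $d$, such that
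\begin{equation}\label{eq:decomposition}
 A_{F,G}(s)=\Bigl(\frac{\cL_{F,G}'}{\cL_{F,G}}\Bigr)'(s)+\sum_N\frac{\beta(N)}{N^s},\qquad
 \sum_N\frac{|\beta(N)|}{N^{1-\delta_0}}\ll Q^C .
\end{equation}
\end{lemma}

\begin{proof}
The identity defines $\beta$, which is supported on prime powers. The local bounds give $\beta(N)\ll(\log N)^2N^{1-2\vartheta}$. If $\delta_0\le\vartheta/2$, this suffices for the $O(\log Q)$ ramified primes and for all $p^k$ with $k>1/\vartheta$. At an unramified prime,
\[
 \beta(p^k)=-(k-1)(\log p)^2b_F(p^k)\overline{b_G(p^k)}.
\]
Fix a constituent $\sigma$ and $2\le k\le1/\vartheta$. Write $L(s,\sigma\times\wt\sigma)=\sum\alpha(m)m^{-s}$, and let $b_\sigma$ be the coefficients attached to $L(s,\sigma)$. At unramified $p$,
\[
 \sum_{j\ge0}\alpha(p^j)X^j=\exp\sum_{j\ge1}|b_\sigma(p^j)|^2X^j/j,
\]
so $|b_\sigma(p^k)|^2\le k\alpha(p^k)$. By Cauchy--Schwarz and partial summation, it remains to prove
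\begin{equation}\label{eq:powersieve}
 \sum_p\alpha(p^k)e^{-p^k/x}\ll Q^Cx^{1-\delta}\qquad(x\ge1)
\end{equation}
for some $\delta=\delta(d)>0$.

Let $y\ge y_0Q$, where $y_0=y_0(d)$ is large. There are $J\gg y/\log y$ primes $l\equiv1\pmod k$ in $[y,2y]$, and $\sigma$ is unramified at all of them. Choose a character $\chi_l$ of order $k$ modulo each $l$. For $l\ne l'$, the series $\sum\alpha(m)\chi_l\overline{\chi_{l'}}(m)m^{-s}$ is the entire function $L(s,(\sigma\otimes\chi_l\overline{\chi_{l'}})\times\wt\sigma)$. Mellin inversion, a shift to $\Rea s=\frac12$, and convexity give
\[
 \sum_m\alpha(m)e^{-m/x}\Bigl|\sum_l\chi_l(m)\Bigr|^2\ll JQ^Cx+J^2y^Cx^{1/2}.
\]
At $m=p^k$ the inner sum is at least $J-1$. Taking $y=y_0Qx^{1/(4C)}$ proves \eqref{eq:powersieve}.
\end{proof}

We now express the remainder in the arithmetic sum through the zeros and poles of $\cL_{F,G}$.

\begin{proposition}\label{prop:explicit}
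Let $f$ be smooth on $[0,\infty)$, constant on $[0,a]$, and zero on $[b,\infty)$. Put
\[
 S_{F,G}(\lambda;f)=\sum_N\frac{\Lambda(N)^2b_F(N)\overline{b_G(N)}}Nf\Bigl(\frac{\log N}\lambda\Bigr).
\]
Then, with $f^\flat=(uf)''$,
\begin{equation}\label{eq:explicit}
\begin{split}
 S_{F,G}(\lambda;f)={}&r_{F,G}\lambda^2\int_0^\infty uf(u)\,du+C_{F,G}f(0)\\
 &-\sum_{\rho\ne1}\frac{m_\rho}{(\rho-1)^2}\int_a^bf^\flat(u)e^{\lambda(\rho-1)u}\,du
 +O\bigl(Q^C\|f\|_\infty e^{-a\delta_0\lambda}\bigr).
\end{split}
\end{equation}
Moreover, for $\Rea z\le0$ and $z\ne0$,
\begin{equation}\label{eq:IBP}
 \int_a^bf^\flat(u)e^{\lambda zu}\,du\ll e^{a\lambda\Rea z}\,\mu_f(\lambda|z|/2).
\end{equation}
\end{proposition}

\begin{proof}
Since $\cL_{F,G}$ has order one,
\[
 \Bigl(\frac{\cL_{F,G}'}{\cL_{F,G}}\Bigr)'(s)=-\sum_\rho\frac{m_\rho}{(s-\rho)^2}.
\]
With Lemma~\ref{lem:powers}, this shows that the finite part exists and equals
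\begin{equation}\label{eq:Czeros}
 C_{F,G}=-\sum_{\rho\ne1}\frac{m_\rho}{(\rho-1)^2}+\sum_N\frac{\beta(N)}N .
\end{equation}
Extend $f$ to a function in $C_c^\infty(\R)$ and apply Mellin inversion on $\Rea s=2$. On that line $\sum|m_\rho||s-\rho|^{-2}$ grows at most quadratically, so we may integrate term by term. Since $(s-\rho)^{-2}=\int_0^\infty ye^{(\rho-s)y}\,dy$, the first term of \eqref{eq:decomposition} contributes
\[
 -\sum_\rho m_\rho\lambda^2\int_0^\infty uf(u)e^{\lambda(\rho-1)u}\,du
\]
to $S_{F,G}$. The point $\rho=1$ gives the leading term. For $z=\rho-1\ne0$, two integrations by parts give
\[
 \lambda^2\int_0^\infty uf(u)e^{\lambda zu}\,du=\frac{f(0)}{z^2}+\frac1{z^2}\int_a^bf^\flat(u)e^{\lambda zu}\,du .
\]
In the sum involving $\beta$, replacing $f(\log N/\lambda)$ by $f(0)$ affects only $N>e^{a\lambda}$ and produces the stated error. Now \eqref{eq:Czeros} gives \eqref{eq:explicit}.

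Finally, $f^\flat$ is smooth and supported in $[a,b]$. Its $k$th derivative is $uf^{(k+2)}+(k+2)f^{(k+1)}$, which is $O(2^k\|f\|_{C^{k+2}})$ uniformly in $k$. Integrating by parts $k$ times and minimizing over $k$ proves \eqref{eq:IBP}.
\end{proof}

\section{Reduction of the zero sum}

The following is a uniform version of \cite[Proposition 8.1]{Ye}.

\begin{proposition}\label{prop:reduction}
Let $\Phi\in C_c^\infty(V)$ be supported in $|u|_1\le2b$, where $cb\le1$. For $T$ large in terms of $c$ and the cutoffs,
\begin{equation}\label{eq:reduction}
 \cC_n(T;\Phi)=\frac1{\lambda^n}\sum_{I\subset[n]}\av{\prod_{j\notin I}\ell_j}\int\Phi(y/\lambda)\,d\fm_I(y)
 +O\bigl((QL)^CT^{cb-1}\mu_\Phi(\lambda/2)\bigr).
\end{equation}
For a pair, the main term here is $\lambda^{-2}\{\phi(0)\langle\ell_F\ell_G\rangle+2\Rea S_{F,G}(\lambda;\phi)\}$.
\end{proposition}

\begin{proof}
Write $X\preccurlyeq Y$ for $X\ll(QL)^CY$. Put $W(y)=\Phi(y/\lambda)$ and $E=T^{cb}\mu_\Phi(\lambda/2)$.

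If $|u|_1=2b-s$ with $s\ge0$, Taylor's formula along a ray from the origin bounds $\Phi$ and its first derivatives at $u$ by $\|\Phi\|_{C^{k+1}}s^k/k!$. Since $s^k/k!\le(2/\lambda)^ke^{\lambda s/2}$, we obtain
\begin{equation}\label{eq:Wbound}
 |W(y)|+|\nabla W(y)|\ll Ee^{-|y|_1/2}\qquad(y\in V).
\end{equation}
Also $W(y)=0$ unless $|y|_1\le2L$. By \eqref{eq:Cn},
\begin{equation}\label{eq:rawintegral}
 \cC_n(T;\Phi)=\frac{2\pi}{\kappa U\lambda^n}\int_VW(y)\prod_jZ_j(y_j)\,dy,\qquad
 Z_j(y)=\sum_{\gamma_j}h_j(\gamma_j/U)e^{-i\gamma_jy}.
\end{equation}
It suffices to evaluate this integral with error $\preccurlyeq E$. Any $n-1$ of the coordinates parametrize $V$ with the same measure. We may therefore estimate one chosen factor by its supremum and the others in $L^1$.

The explicit formula \cite[Theorem 5.12]{IK} gives
\[
 Z_j(y)=\sum_{z\in\mathcal X}w_j(z)Ug_j(U(y-z))+q_j(y)+O(e^{|y|/2}),
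\]
where the last term comes from the poles and
\[
 q_j(y)=\frac U{2\pi}\int_\R h_j(t)\Omega_j(Ut)e^{-iUty}\,dt .
\]
Here $\Omega_j(t)$ is $\log Q_j$ plus twice the real part of the logarithmic derivative of the gamma factor at $\frac12+it$. Stirling's formula gives $\Omega_j(t)\ll\log(Q(2+|t|))$, $\Omega_j^{(k)}(t)\ll Q^C(1+|t|)^{-k}$ for $k=1,2$, and
\begin{equation}\label{eq:Stirling}
 \Omega_j(Ut)=\ell_j(t)+O\bigl(Q^C\log(1+1/|Ut|)\bigr).
\end{equation}
Integrating by parts at most twice, we find $q_j(y)\preccurlyeq\min(U,|y|^{-1},|y|^{-2})$.

Put $w_j(0)=1$, $q_{j,0}=q_j\mathbf 1_{[-1,1]}$, and $q_{j,z}(v)=Ug_j(Uv)$ for $z\in\mathcal X$. All these kernels are supported in $[-1,1]$ and satisfy
\begin{equation}\label{eq:kernels}
 \|q_{j,z}\|_{L^1}\preccurlyeq1,\qquad|vq_{j,z}(v)|\preccurlyeq1 .
\end{equation}
We then have $Z_j=Z_j^{(1)}+Z_j^{(2)}$, where
\[
 Z_j^{(1)}(y)=\sum_{z\in\mathcal X\cup\{0\}}w_j(z)q_{j,z}(y-z),\qquad Z_j^{(2)}(y)\preccurlyeq e^{|y|/2}.
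\]
Only centers with $|z|\le2L+1$ matter. By \eqref{eq:mean} and Cauchy--Schwarz,
\begin{equation}\label{eq:lone}
 \sum_{|z|\le2L+1}|w_j(z)|e^{-|z|/2}\preccurlyeq1 .
\end{equation}
Thus $\int_{-2L}^{2L}|Z_j^{(i)}(y)|e^{-|y|/2}\,dy\preccurlyeq1$ for $i=1,2$. In a term of \eqref{eq:rawintegral} containing some $Z_j^{(2)}$, use \eqref{eq:Wbound} and take the supremum of $|Z_j^{(2)}(y)|e^{-|y|/2}$. Such a term is $\preccurlyeq E$.

With $w(z)=\prod w_j(z_j)$, the remaining term is
\begin{equation}\label{eq:atoms}
 \sum_{z\in(\mathcal X\cup\{0\})^n}w(z)\int_VW(y)\prod_jq_{j,z_j}(y_j-z_j)\,dy .
\end{equation}
Let $\log M$ and $-\log N$ be the sums of the positive and of the negative $z_j$. A nonzero summand has $M\asymp N\ll T$.

Suppose first that $M\ne N$. At each $y\in V$, some $|y_j-z_j|$ is at least $|\log(M/N)|/n$. By \eqref{eq:Wbound} and \eqref{eq:kernels}, the integral is
\[
 \preccurlyeq\frac E{\sqrt{MN}\,|\log(M/N)|}\ll\frac E{|M-N|}.
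\]
Let $\mathfrak a$ be the $n$-fold Dirichlet convolution of the function equal to $1$ at $1$ and to $\Lambda(N)\max_j|b_j(N)|$ at $N\ge2$. An integer $M$ has $O(\log^n2M)$ ordered factorizations into $n$ factors that are $1$ or prime powers. Cauchy--Schwarz and \eqref{eq:mean} therefore give $\sum_{M\ll T}\mathfrak a(M)^2/M\preccurlyeq1$. The terms with $M\ne N$ contribute
\[
 \preccurlyeq E\sum_{\substack{M,N\ll T\\M\ne N}}\frac{\mathfrak a(M)\mathfrak a(N)}{\sqrt{MN}\,|M-N|}
 \ll EL\sum_{M\ll T}\frac{\mathfrak a(M)^2}M\preccurlyeq E .
\]

If $M=N$, then $z\in V$. Put $y=z+v$. By \eqref{eq:Wbound}, $W(z+v)-W(z)\ll Ee^{-|z|_1/2}|v|_1$. By \eqref{eq:kernels}, replacing $W(y)$ by $W(z)$ costs $\preccurlyeq Ee^{-|z|_1/2}$. The same is true of replacing each $q_{j,0}$ by $q_j$, since $\|q_j\|_{L^1}\preccurlyeq1$ and $q_j(v)\preccurlyeq1$ for $|v|>1$. The resulting integral of kernels is their convolution at zero. By Fourier inversion and \eqref{eq:Stirling}, it equals
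\[
 \frac U{2\pi}\int_\R H(t)\prod_{z_j=0}\Omega_j(Ut)\,dt
 =\frac{\kappa U}{2\pi}\av{\prod_{z_j=0}\ell_j}+O\bigl((QL)^C\bigr).
\]
By \eqref{eq:Wbound} and \eqref{eq:lone}, all these errors contribute $\preccurlyeq E$ to \eqref{eq:atoms}. Grouping the main terms according to $I=\{j:z_j\ne0\}$ proves \eqref{eq:reduction}.
\end{proof}

\section{Plateau refinements at every level}

In this section and the next the products are fixed, and constants may depend on them.

\subsection{A remainder uniform in the test}

The following facts are from \cite[\S\S9--10]{Ye}. We include a short proof.

\begin{lemma}\label{lem:cumulant}
One has $\fm_I=\sum_{\mathcal P\vdash I}\bigotimes_{B\in\mathcal P}\nu_B$, with $\nu_{\{j\}}=0$ and $\nu_{\{i,j\}}=\fm_{\{i,j\}}$. If $|B|\ge3$, then $\int e^{\eps|y|_1}\,d|\nu_B|(y)<\infty$ for some $\eps>0$.
\end{lemma}

\begin{proof}
By unique factorization, a tuple of signed logarithms of prime powers has sum zero exactly when its part at each prime does. Introduce commuting variables with $t_j^2=0$, and put $t^I=\prod_{j\in I}t_j$. Then
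\[
 \sum_I\fm_It^I=\prod_p\sum_I\fm_{I,p}t^I=\prod_p\exp\sum_{B\ne\varnothing}\nu_{B,p}t^B=\exp\sum_{B\ne\varnothing}\nu_Bt^B .
\]
The middle equality is the definition of $\nu_{B,p}$ as a coefficient of a formal logarithm. Only finitely many primes contribute on a compact set. Since $\fm_{\{j\}}=0$, comparing coefficients proves the identities.

Let $r=|B|\ge3$ and $x(N)=\max_j|w_j(\log N)|$. Then $x(N)\ll N^{-\vartheta/2}$, and H\"older's inequality gives
\[
 \int e^{\eps|y|_1}\,d|\nu_B|\ll\sum_p\Bigl(\sum_kx(p^k)p^{k\eps}\Bigr)^r
 \ll\sum_Nx(N)^rN^{2r\eps}\ll\sum_Nx(N)^2N^{2r\eps-\vartheta/2}.
\]
The last sum converges for $\eps<\vartheta/(4r)$, by \eqref{eq:mean}.
\end{proof}

\begin{proposition}\label{prop:master}
There is a $\delta>0$ such that, uniformly over all plateaus $\Phi$,
\[
 \cC_n(T;\Phi)-\cM_n(T;\Phi)\ll L^C\mu_\Phi(\delta L)+\|\Phi\|_\infty T^{-\delta}.
\]
\end{proposition}

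\begin{proof}
The function $\mu_\Phi$ is nonincreasing, so the error in \eqref{eq:reduction} is acceptable. By Lemma~\ref{lem:cumulant}, the main term of \eqref{eq:reduction} is \eqref{eq:Mn} with $\nu_B$ in place of $\nu_B^0$ whenever $|B|\ge2$. We replace these measures one block at a time.

Each measure has total variation $O(L^2)$ on $|y|_1\le2L$; for pairs this follows from \eqref{eq:mean}. It therefore suffices to estimate $\int\Phi(y/\lambda)\,d(\nu_B-\nu_B^0)$ with the coordinates outside $B$ fixed. Those coordinates have sum zero. By \eqref{eq:plateau}, the integrand is constant where $|y_j|\le a\lambda$ for all $j\in B$.

If $|B|\ge3$, the two measures have the same mass. The exponential moment then bounds the integral by $O(\|\Phi\|_\infty e^{-\eps a\lambda})$.

If $B=\{i,j\}$, let $f_1,f_2$ be the restrictions of $\Phi$ to the rays $(u_i,u_j)=(-u,u)$ and $(u,-u)$, $u\ge0$. The integral against $\nu_B$ is $S_{i,j}(\lambda;f_1)+S_{j,i}(\lambda;f_2)$. Both restrictions satisfy the hypotheses of Proposition~\ref{prop:explicit}, and $\mu_{f_k}(x)\le4\mu_\Phi(x/2)$. Since $C_{j,i}=\overline{C_{i,j}}$, the main terms of \eqref{eq:explicit} add up to the integral against $\nu_B^0$. Take $\eta$ as in Lemma~\ref{lem:mean}. By \eqref{eq:zerosum} and \eqref{eq:IBP}, the difference is
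\[
 \ll\mu_\Phi(\eta\lambda/4)+\|\Phi\|_\infty e^{-a\delta_0\lambda}.\qedhere
\]
\end{proof}

\subsection{Construction of the tests}

\begin{lemma}\label{lem:tests}
Let $\Phi_0$ be an inner plateau.
\begin{enumerate}
\item[(i)] Let $\omega\ge0$ be nondecreasing and satisfy \eqref{eq:logint}, and let $0<\eps\le\eps_0$. There is an even probability measure $\varrho$ on $[-\eps,\eps]$ such that $\Phi=\Phi_0*\varrho$ satisfies
\[
 \mu_\Phi(\delta x)\ll_\delta e^{-\omega(x)-x^{1/3}}\qquad(x\ge1)
\]
for every $\delta>0$.
\item[(ii)] Uniformly for $K\ge1$ and $x>0$,
\[
 \mu_{\Phi_K}(x)\ll_{\Phi_0}\exp\Bigl(-\min\Bigl\{K,\frac{\eps_0^2x^2}{3e^2K}\Bigr\}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\ge1$ choose $x_j\ge j$ with $\int_{x_j}^\infty\omega(jx)x^{-2}\,dx\le2^{-j}$, and put
\[
 \omega^*(x)=\sqrt x+\sum_{j\ge1}\omega(jx)\mathbf 1_{x\ge x_j}.
\]
This function is nondecreasing and satisfies \eqref{eq:logint}. Choose $x_0\ge1$ with $\int_{x_0}^\infty\omega^*(x)x^{-2}\,dx\le\eps$, and set $y_k=\inf\{x\ge x_0:\omega^*(x)\ge k\}$. Then
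\[
 \sum_{k\ge1}\frac1{y_k}=\sum_{k\ge1}\int_{y_k}^\infty\frac{dx}{x^2}\le\int_{x_0}^\infty\frac{\omega^*(x)}{x^2}\,dx\le\eps .
\]
Let $\varrho$ be the infinite convolution of the uniform probability measures on $[-1/y_k,1/y_k]$. The derivative of the $k$th factor is a measure of total variation $y_k$. Placing at most two derivatives on $\Phi_0$ and the others on distinct factors gives $\|\Phi\|_{C^{k+2}}\le\|\Phi_0\|_{C^2}\,y_k^k$.

For $x\ge ex_0$ take $k=\lfloor\omega^*(x/e)\rfloor$. Then $y_k\le x/e$, and hence $\mu_\Phi(x)\ll e^{-\omega^*(x/e)}$. Any term with $j\ge e/\delta$ shows that $\omega^*(\delta x/e)\ge\omega(x)+x^{1/3}$ for large $x$.

(ii) We have $(\sin t/t)^2\le(1+t^2/3)^{-1}$ for real $t$. This is immediate for $t^2\ge3/2$, and otherwise follows from the Laurent series of $\csc^2t$. For $1\le k\le K$, Bernoulli's inequality gives $(1+t^2/3)^{K/k}\ge Kt^2/(3k)$. With $t=\eps_0\xi/K$, we conclude that
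\[
 |\xi|^k|\widehat{\varrho_K}(\xi)|=|\xi|^k\Bigl|\frac{\sin t}t\Bigr|^K\le\Bigl(\frac{3kK}{\eps_0^2}\Bigr)^{k/2}.
\]
Fourier inversion now gives $\|\Phi_K\|_{C^{k+2}}\ll_{\Phi_0}(3kK/\eps_0^2)^{k/2}$ for $0\le k\le K$, with $0^0=1$. Take $k$ to be the integer part of the minimum in the statement. Then $\mu_{\Phi_K}(x)\ll e^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(i)]
Apply Proposition~\ref{prop:master} to the test in Lemma~\ref{lem:tests}(i), which does not depend on the products. The factor $e^{-L^{1/3}}$ absorbs $L^C$. By monotonicity, $\omega(x)/x\le\int_x^\infty\omega(t)t^{-2}\,dt\to0$, so $T^{-\delta}\ll e^{-\omega(L)}$. As $\eps\to0$ in the lemma, the tests converge to $\Phi_0$ in $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For $K=\lceil L\rceil$ and fixed $\delta>0$, Lemma~\ref{lem:tests}(ii) gives $\mu_{\Phi_K}(\delta L)\ll T^{-\delta'}$ with some $\delta'>0$. Also $\|\Phi_K\|_\infty\le\|\Phi_0\|_\infty$. Apply Proposition~\ref{prop:master}.
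\end{proof}

\section{Norm twists and Rankin--Selberg zeros}

Let $cb<1$, and fix $F,G$ and a nonzero plateau $\phi$. For $z\ne0$ put
\[
 c_z=-\frac{m_{1+z}+m_{1+\bar z}}{z^2},\qquad
 X(\lambda)=\sum_{\Rea z<0}c_z\int_a^b\phi^\flat(u)e^{\lambda zu}\,du\quad(\lambda\ge0).
\]
We consider only those $z$ for which $c_z\ne0$. Every bounded set contains finitely many of them, and $\sum|c_z|<\infty$. The orders in the numerator are nonnegative when $\Rea z<0$, so every zero $1+z$ of $\cL_{F,G}$ has $c_z\ne0$.

Combine Propositions~\ref{prop:explicit} and~\ref{prop:reduction}. The poles other than $1$ give exactly \eqref{eq:Theta}. With $\delta_*=\min(ca\delta_0,1-cb)$, we obtain
\begin{equation}\label{eq:exact}
 \lambda^2\bigl\{\cR^\phi_{F,G}(T)-\cM^\phi_{F,G}(T)\bigr\}
 =\lambda^2\Theta_{F,G}(\lambda)+X(\lambda)+O\bigl(L^CT^{-\delta_*}\bigr).
\end{equation}

\subsection{Necessity of the logarithmic integral}

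We must exclude cancellation between the twists and the zeros, without assuming a zero-free half-plane. Zeros very close to $\Rea s=1$ have large imaginary part. A low-pass filter in the variable $\lambda$ therefore removes them.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}(ii)]
By \eqref{eq:Theta}, $\lambda^2\Theta_{F,G}(\lambda)=\widehat\Xi(\lambda):=\int\Xi(\xi)e^{i\lambda\xi}\,d\xi$, where
\[
 \Xi(\xi)=-\sum_{\tau\ne0}\frac{r_\tau}{|\tau|^3}\,\phi^\flat(|\xi/\tau|).
\]
This is a smooth, even, compactly supported function. It is not zero. Indeed, $\phi^\flat\not\equiv0$, and only the twists of largest modulus contribute near the point $\max|\tau|\cdot\max\supp\phi^\flat$. Choose $Y$ with $\supp\Xi\subset[1-Y,Y-1]$.

For large $\lambda$ define
\[
 \chi_\lambda(v)=\frac{\sin Yv}{\pi v}\,e^{-v^2/\lambda},\qquad
 I_\lambda(w)=\int_{-\lambda/2}^{\lambda/2}\chi_\lambda(v)e^{w(\lambda+v)}\,dv .
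\]
We claim that, uniformly in $w$,
\begin{equation}\label{eq:filter}
 I_\lambda(w)=
 \begin{cases}
 e^{w\lambda}+O(e^{-\lambda/8}),&\Rea w=0,\ |\Ima w|\le Y-1,\\
 O(e^{-\lambda/8}),&\Rea w\le0,\ |\Ima w|\ge Y+1 .
 \end{cases}
\end{equation}
If $\Rea w<-\frac12$, the integrand is $O(e^{-\lambda/4})$ and the claim is immediate. If $-\frac12\le\Rea w\le0$, then $|e^{w(\lambda+v)}|\le e^{v^2/(2\lambda)}$ for all real $v$. Extending the integral to $\R$ thus costs $O(e^{-\lambda/8})$. The extended integral equals
\[
 e^{w\lambda}\sqrt{\frac\lambda{4\pi}}\int_{-Y}^Ye^{\lambda(w-i\xi)^2/4}\,d\xi .
\]
The Gaussian tail bound shows that this is $e^{w\lambda}+O(e^{-\lambda/4})$ in the first case of \eqref{eq:filter}, and $O(e^{\lambda/16-\lambda/4})$ in the second. This proves the claim.

The terms of $X$ with $a|\Ima z|<Y+1$ have $\Rea z$ bounded away from zero, so their sum decays exponentially in $\lambda$. For all other terms, $w=zu$ falls under the second case of \eqref{eq:filter}. Evaluate \eqref{eq:exact} at $\lambda+v$, multiply by $\chi_\lambda(v)$, and integrate over $|v|\le\lambda/2$. The hypothesis and the monotonicity of $\omega$ give
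\[
 \widehat\Xi(\lambda)\ll\lambda^3e^{-\omega_1(\lambda)},\qquad
 \omega_1(\lambda)=\min\{\omega(\lambda/2c),\,\delta\lambda\},
\]
for some $\delta>0$.

The function $\widehat\Xi$ is nonzero, entire of exponential type, and bounded on $\R$. Hence
\[
 \int_\R\frac{\log|\widehat\Xi(\lambda)|}{1+\lambda^2}\,d\lambda>-\infty ;
\]
see \cite[Chapter III]{Koosis}. It follows that $\omega_1$ satisfies \eqref{eq:logint}. Being nondecreasing, it is then $o(\lambda)$. Thus $\omega_1(\lambda)=\omega(\lambda/2c)$ for large $\lambda$, and $\omega$ satisfies \eqref{eq:logint}.
\end{proof}

\subsection{The contribution of the zeros}

\begin{proof}[Proof of Theorem~\ref{thm:untwisted}(i)]
By \eqref{eq:exact} it suffices to bound $X(\lambda)$. Harcos and Thorner \cite[Theorem 1.1]{HT} proved that, for every $\eps>0$, a fixed Rankin--Selberg $L$-function has no zero in
\[
 \Rea s\ge1-c_\eps(1+|\Ima s|)^{-\eps},
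\]
where $c_\eps>0$ is ineffective. Split the sum defining $X$ at $|z|=Y\ge1$ and use \eqref{eq:IBP}. This gives
\[
 X(\lambda)\ll\exp(-c_\eps'LY^{-\eps})+\mu_\phi(\lambda Y/2),\qquad c'_\eps>0.
\]
If $\phi$ has Gevrey order $s$, then $\|\phi\|_{C^k}\le M^{k+1}(k!)^s$ for some $M$, and so $\mu_\phi(x)\ll\exp(-c'x^{1/s})$ for some $c'>0$. In that case take $Y=L^s$. If $\mu_\phi(x)\ll\exp(-x/\log^2x)$, take $Y=(\log L)^3$. In both cases the second term is $O(1/T)$. Since $\eps$ is arbitrary, the first term gives the stated bounds.
\end{proof}

The converse in part (ii) follows Landau's method of locating a singularity of a Laplace transform. Because the test is dilated, each zero produces a radial cut rather than a pole.

\begin{proof}[Proof of Theorem~\ref{thm:untwisted}(ii)]
Put $\alpha=\delta/c$. By \eqref{eq:exact}, the asserted bound for $\mathcal E$ is equivalent to
\begin{equation}\label{eq:Xbound}
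 X(\lambda)\ll_\eps e^{-(\alpha-\eps)\lambda}\qquad\text{for every }\eps>0 .
\end{equation}
The zero-free half-plane says that $a\Rea z\le-\alpha$ for every $z$ occurring in $X$. It implies \eqref{eq:Xbound} by \eqref{eq:IBP}.

Conversely, assume \eqref{eq:Xbound}. Then $\mathcal F(s)=\int_0^\infty X(\lambda)e^{-s\lambda}\,d\lambda$ is holomorphic in $\Rea s>-\alpha$. For $\Rea s>0$,
\begin{equation}\label{eq:Cauchy}
 \mathcal F(s)=\sum_{\Rea z<0}c_z\int_a^b\frac{\phi^\flat(u)}{s-uz}\,du .
\end{equation}
The rays $[a,\infty)z$ form a locally finite family, and the series is holomorphic off their union. The complement of that union in $\Rea s>-\alpha$ is open and star-shaped about $0$. Hence \eqref{eq:Cauchy} holds throughout this complement.

Suppose that $a\Rea z_0>-\alpha$ for some $z_0$ in the sum. We may assume that $z_0$ is the closest point to the origin, among those in the sum with the same argument. The other rays then avoid a neighborhood of $az_0$. Both $\mathcal F$ and the sum of the other terms are holomorphic there. Consequently the Cauchy integral
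\[
 w\longmapsto\int_a^b\frac{\phi^\flat(u)}{w-u}\,du
\]
extends holomorphically to a neighborhood of $w=a$. Its jump across the real axis is $\pm2\pi i\,\phi^\flat(w)$, so $\phi^\flat$ vanishes near $a$. Then $u\phi(u)=u\phi(0)$ on an interval larger than $[0,a]$. This contradicts the maximality of $a$.
\end{proof}

\begin{remark}
For products of Dirichlet $L$-functions, any $\delta_0<\frac12$ is admissible in \eqref{eq:decomposition}. The zero-free half-plane $\Rea s>\frac78$ of the preprint \cite{OpenAI} then gives $\mathcal E(T)\ll T^{-\min(ca/8,\,1-cb)+\eps}$ for every smooth plateau. None of our theorems depends on that preprint. For general cuspidal representations of higher degree such a half-plane remains open; see \cite{Sono}.
\end{remark}

\section{\texorpdfstring{$L$}{L}-function probes and automorphic induction}

Zero multisets add under multiplication, and the pair correlation is symmetric. Therefore
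\[
 \cR^\phi_{FP,FP}-\cR^\phi_{F,F}-\cR^\phi_{P,P}=2\cR^\phi_{F,P}.
\]
If $F$ is as in \eqref{eq:induction}, $P=L(s,\pi)$, and $\phi(0)=0$, then $\cM^\phi_{F,P}=r_\Pi(\pi)J_\phi$. Thus Theorems~\ref{thm:optimal}--\ref{thm:uniform} apply directly to the left side of \eqref{eq:Ye}. It remains to prove the last of them.

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(i)]
We return to the conventions of Section~\ref{sec:arith}, allowing dependence on $\phi_0$ and $\eps_0$. Since $\varrho_K$ is even and $\phi_0$ vanishes on $[-\eps_0,\eps_0]$, we have $\phi_K(0)=0$ and $J_{\phi_K}=J_{\phi_0}=1$. Also $\mu_{\phi_K}\le\|\phi_0\|_{C^2}$.

For $T\ge Q^A$ with $A$ large, the errors in Propositions~\ref{prop:explicit} and~\ref{prop:reduction} are $O(T^{-\delta_*/2})$. By \eqref{eq:zerosum} and \eqref{eq:IBP},
\[
 \cR^{\phi_K}_{F,P}(T)-r_{F,P}\ll
 \Bigl(\frac1{(\eta L)^2}+\frac{\log Q}{\eta L^2}\Bigr)\mu_{\phi_K}(\eta\lambda/2)+T^{-\delta_*/2}.
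\]
Suppose that $\eta L\ge1$. Then the factor in parentheses is $O(1)$, and $\eta L\le K\le2\eta L$. Lemma~\ref{lem:tests}(ii) gives $\mu_{\phi_K}(\eta\lambda/2)\ll T^{-c'\eta}$, where $c'>0$ depends only on $c$ and $\eps_0$. This proves the result after increasing $A$.

If $\eta L<1$, it suffices to show that both terms on the left are $O(1)$. We have $r_{F,P}\le d^2$. By \eqref{eq:mean} with $\eps=1/L$, we also have $S_{F,P}(\lambda;\phi_K)\ll L(L+\log Q)\ll L^2$. Proposition~\ref{prop:reduction} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}(ii)]
For these pairs $\cL_{F,P}(s)=\zeta(s-i\tau)$, so \eqref{eq:disc} holds when $\eta$ is small. By Proposition~\ref{prop:reduction}, uniformly in $\phi$ and $0\le\tau\le2$,
\[
 \cR^\phi_{F,P}(T)=f(\tau)+O\bigl(T^{-(1-cb)/2}\bigr),\qquad
 f(\tau)=\frac2{\lambda^2}\sum_{N\le T}\frac{\Lambda(N)^2}N\phi\Bigl(\frac{\log N}\lambda\Bigr)\cos(\tau\log N).
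\]
The function $f$ is entire, and $f(\tau)\ll T^{4\eta}$ for complex $|\tau|\le4\eta$. At $\tau=0$ we have $r_{F,P}=1$, so there is nothing to prove unless $|f(0)|\ge\frac12$.

Apply the two-constants theorem in the disc $|\tau|<4\eta$ slit along $[\eta,2\eta]$. The harmonic measure $\alpha\in(0,1)$ of the slit, seen from $0$, does not depend on $\eta$. We obtain
\[
 1\ll\Bigl(\max_{\eta\le\tau\le2\eta}|f(\tau)|\Bigr)^\alpha T^{4\eta(1-\alpha)}.
\]
Since $r_{F,P}=0$ for $\tau\ne0$, the assertion follows with $A_0=4/\alpha$, provided that $A_0\eta<(1-cb)/2$.
\end{proof}

By part (i), rounding the probe to the nearest integer gives $r_\Pi(\pi)$ as soon as
\[
 T\ge\max\bigl\{Q^A,\ (3A)^{A/\eta}\bigr\}.
\]
This is an effective height bound of the kind left open in \cite[\S7]{Ye}. Suppose that all central characters are trivial on the positive reals, so that no pair is twisted. Brumley's effective zero-free region, recalled in \cite[\S1]{HT}, allows $\eta\gg Q^{-C}$. A height $\exp(Q^{O(1)})$ therefore always suffices. A height $Q^{O(1)}$ suffices whenever $\cL_{F,P}$ has the classical zero-free region without an exceptional zero, since one may then take $\eta\gg1/\log Q$.

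\begin{thebibliography}{99}
\bibitem{BK}
E. B. Bogomolny and J. P. Keating, Gutzwiller's trace formula and spectral statistics: beyond the diagonal approximation, \emph{Phys. Rev. Lett.} \textbf{77} (1996), 1472--1475.

\bibitem{CS}
J. B. Conrey and N. C. Snaith, Applications of the $L$-functions ratios conjectures, \emph{Proc. London Math. Soc.} (3) \textbf{94} (2007), 594--646.

\bibitem{HT}
G. Harcos and J. Thorner, A new zero-free region for Rankin--Selberg $L$-functions, \emph{J. Reine Angew. Math.} \textbf{822} (2025), 179--201.

\bibitem{Hejhal}
D. A. Hejhal, On the triple correlation of zeros of the zeta function, \emph{Int. Math. Res. Not.} \textbf{1994}, no.~7, 293--302.

\bibitem{Hormander}
L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, Berlin, 1990.

\bibitem{Ingham}
A. E. Ingham, A note on Fourier transforms, \emph{J. London Math. Soc.} \textbf{9} (1934), 29--32.

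\bibitem{IK}
H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc. Colloq. Publ. \textbf{53}, Providence, RI, 2004.

\bibitem{Jiang}
Y. Jiang, On Hypothesis H of Rudnick and Sarnak, arXiv:2507.20653.

\bibitem{Koosis}
P. Koosis, \emph{The Logarithmic Integral I}, Cambridge University Press, Cambridge, 1988.

\bibitem{LY02}
J. Liu and Y. Ye, Superposition of zeros of distinct $L$-functions, \emph{Forum Math.} \textbf{14} (2002), 419--455.

\bibitem{LY09}
J. Liu and Y. Ye, Functoriality of automorphic $L$-functions through their zeros, \emph{Sci. China Ser. A} \textbf{52} (2009), 1--16.

\bibitem{Montgomery}
H. L. Montgomery, The pair correlation of zeros of the zeta function, in \emph{Analytic Number Theory}, Proc. Sympos. Pure Math. \textbf{24}, Amer. Math. Soc., Providence, RI, 1973, 181--193.

\bibitem{OpenAI}
OpenAI, The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Rea s>7/8$, preprint, September 30, 2026.

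\bibitem{Rodgers}
B. Rodgers, Macroscopic pair correlation of the Riemann zeroes for smooth test functions, \emph{Q. J. Math.} \textbf{64} (2013), 1197--1219.

\bibitem{RS}
Z. Rudnick and P. Sarnak, Zeros of principal $L$-functions and random matrix theory, \emph{Duke Math. J.} \textbf{81} (1996), 269--322.

\bibitem{Sono}
K. Sono, Criteria for the quasi-Riemann hypothesis for automorphic $L$-functions, arXiv:2612.41354.

\bibitem{ST}
K. Soundararajan and J. Thorner, with an appendix by F. Brumley, Weak subconvexity without a Ramanujan hypothesis, \emph{Duke Math. J.} \textbf{168} (2019), 1231--1268.

\bibitem{TZ}
J. Thorner and A. Zaman, A unified and improved Chebotarev density theorem, \emph{Algebra Number Theory} \textbf{13} (2019), 1039--1068.

\bibitem{Ye}
Y. Ye, Probing automorphic induction through zero correlations and secondary arithmetic terms, arXiv:2611.02058.

\bibitem{Ye2}
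Y. Ye, Functoriality probes over number fields by mixed zero correlations, arXiv:2611.02071.
\end{thebibliography}
\end{document}
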